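\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bK}{\mathbb K}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\ms}{\operatorname{ss}}
\newcommand{\Con}{\operatorname{Con}}
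\newcommand{\mush}{\mu\mathrm{sh}}
\newcommand{\can}{\lambda_{\mathrm{can}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Low-energy sheaf quantization by wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ike and Kuwagaki showed that an end-conic Lagrangian brane in a sufficiently Weinstein manifold, possibly immersed and non-exact, has a sheaf quantization below some positive energy. In this paper, we give a direct proof. The quantization is written as an integral, over the Lagrangian, of elementary sheaves which each fit in one Darboux ball. The proof needs no generic position of fronts, microlocal cut-off lemma, antimicrolocalization or gapped specialization, and it does not assume the exact case.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: Doubling and sheaf quantization}

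A sheaf quantization of a Lagrangian $L\subset T^*M$ is a sheaf on $M\times\bR_t$ whose microsupport is a lift of $L$~\cite{Tam1}. Such a sheaf need not exist. Guillermou~\cite{Gui} observed that, for a compact exact brane, one can always quantize the union of the lift and its translate by a small $u>0$. Asano--Ike~\cite{AI} extended this \emph{doubling} to rational immersions.

In general the lift is invariant under the period group $\bG_L\subset\bR$, which may be dense, and Kuwagaki~\cite{Kuw} proposed to use equivariant sheaves. Combining this with the microsheaves of Shende and Nadler--Shende~\cite{She,NS}, Ike--Kuwagaki defined categories $\mu^\bG(X;u<c)$ for a Weinstein manifold $X$ with Maslov data. Their theory, including their bounding cochains, starts from the following theorem.

\begin{theorem}[{Existence of sheaf quantizations, \cite[Thm.~1.1]{IK}}]\label{thm:intro}
Suppose that $X$ is sufficiently Weinstein and that $\bm L$ is an end-conic Lagrangian brane which meets the Liouville domain in a compact set. For some $c>0$, the category $\mu^{\bG_L}(X;u<c)$ contains a sheaf quantization of $\bm L$.
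\end{theorem}

For cotangent bundles, the proof in \cite{IK} perturbs a cusp doubling into finite position. It then applies the cut-off theorem of \cite{NS}, which identifies microsheaves with germs of sheaves along $u=0$, and spreads the germ out by a \v Cech argument. For Weinstein manifolds it adds a second doubling and uses the antimicrolocalization and the main theorem of \cite{NS}. A second proof in \cite{IK} adapts the nearby cycle construction of \cite{NS}. For compact rational branes with bounding cochains, there is also a Floer-theoretic construction~\cite{KPS}.

\subsection{Our results}

We prove Theorem~\ref{thm:intro}, in the more precise form of Theorem~\ref{thm:main}, from one elementary identity. On a Riemannian manifold $L$, consider
\[
Z=\{(p,x,s,u)\mid 0\le s<u-d(p,x)^2\}\subset L\times L\times\bR_s\times\bR_{u<c}.
\]
The fibers of the projection $\pi$ forgetting $p$ are open balls. Hence, up to orientation and shift,
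\[
\pi_!\bK_Z\cong\bK_{\{0\le s<u\}},
\]
and the right-hand side is the doubling of the zero section of $T^*L$.

We call the slice of $\bK_Z$ at $p$ a \emph{wave packet}. Its microsupport lies in a ball of radius $O(\sqrt c)$ about $p$. On such a ball, a Weinstein neighborhood of $L\looparrowright T^*M$ is the restriction of a Hamiltonian diffeomorphism. So the packet can be carried to $M$ by the theorem of Guillermou--Kashiwara--Schapira~\cite{GKS}.

The transported packets are glued \emph{in the variable $p$}. Different sheets of $L$, and their translates by $\bG_L$, lie over different values of $p$ and do not interact. Moreover, $Z$ is a quadrant in suitable coordinates, so the gluing problem is that of a local system. A brane turns out to be exactly a solution of this problem. Integrating over $p$ gives the quantization. For closed Lagrangians in cotangent bundles this is the whole proof. For a general $X$, we carry it out in the cotangent bundle which defines microsheaves on $X$, and integrate once more, along the Liouville flow.

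From \cite{She,NS,IK} we take only the constructions needed to state the theorem. The other sheaf-theoretic inputs are listed in \S\ref{sec:tools}.

\begin{remark}
The sheaf $\bK_{\{0\le s<u\}}$ is Guillermou's. Cutting off a doubling by letting its two sheets meet is an idea found in \cite[\S7]{NS} and \cite[\S3.2]{ACGK}. Quantized families of Darboux balls are the starting point of Tamarkin's work~\cite{Tam2}, and superposition of wave packets is classical in analysis~\cite{CF}. Passing to conic objects by the Liouville flow is due to \cite{NS,LNS}, although we need none of their full faithfulness results.
\end{remark}

\begin{remark}
As in Theorem~\ref{thm:intro}, we ask only for some $c>0$. The body of \cite{IK} also discusses enlarging $c$ by an isotopy when $\bG_L$ is discrete. We do not treat that supplement.
\end{remark}

\subsection{Organization of this paper}

Section~\ref{sec:cat} recalls the definitions and states the precise theorem. Section~\ref{sec:packets} contains the main construction. Section~\ref{sec:con} explains integration along the Liouville flow, and Section~\ref{sec:proof} combines the two.

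\subsection*{Notation}

We fix a commutative ring $\bK$. We write $\Sh(M)$ for the derived $\infty$-category of sheaves of $\bK$-modules and $\Loc(M)$ for its locally constant objects. As in \cite{NS,IK}, complexes may be unbounded; see \cite{RS} for the validity of microlocal sheaf theory in this setting.

We identify $J^1M=T^*M\times\bR_s$ with $\{\sigma=1\}\subset T^*(M\times\bR_s)$. Its contact form is $ds+\can$. For $F\in\Sh(M\times\bR_s)$ we put $\ms(F)=\MS(F)\cap\{\sigma=1\}$. We set $I=\bR_{u<c}$, and write $\tau,\upsilon$ for the covectors dual to $t,u$.

A morphism of sheaves on $M\times\bR_s\times I$ is an \emph{isomorphism near $z\in T^*M$} if $\ms$ of its cone misses $O\times\bR_s\times T^*I$ for a neighborhood $O$ of $z$. Translation by $g$, in $s$ or in $t$, is denoted by $T_g$. Open metric balls are denoted by $B(x,r)$.

\section{Microlocal category}\label{sec:cat}

\subsection{Tools from microlocal sheaf theory}\label{sec:tools}

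Let $M$ and $A$ be manifolds and $\pi\colon A\times M\to M$ the projection. We use four standard facts.

\begin{enumerate}
\item[(S1)] Let $S\subset A$ be locally closed and $\Gamma\subset T^*M$ closed and conic. If $\MS(F)\subset T^*A\times\Gamma$ over a neighborhood of $S$, then $\MS(\pi_!F_{S\times M})\subset\Gamma$.

Indeed, for a relatively compact open subset of that neighborhood in place of $S$, this is \cite[Cor.~6.4.5, Prop.~5.4.4]{KS}. The constant sheaves on such subsets generate $\bK_S$ under colimits, and the condition $\MS\subset\Gamma$ is stable under colimits.

\item[(S2)] If $A=\bR$, every point of $\MS(\pi_!F)$ is a limit of points $\zeta_k\in T^*M$ such that $(r_k,\varrho_k;\zeta_k)\in\MS(F)$ for some $(r_k,\varrho_k)\in T^*\bR$ with $\varrho_k\to0$. This is due to Tamarkin; see \cite[Thm.~1.16]{GS}.

\item[(S3)] Let $\mush_\Lambda$ be the stack of microsheaves supported on a smooth Legendrian $\Lambda$. If $F$ is simple along $\Lambda$ at a point, then $V\mapsto V\otimes F$ identifies $\Mod(\bK)$ with the stalk of $\mush_\Lambda$ there. Simplicity is preserved by quantized contact transformations and by pull-back along submersions. It is preserved by a proper direct image at a covector over which there is a single, transverse, stationary point. See \cite[\S\S6.6, 7.2, 7.5]{KS}.

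\item[(S4)] A homogeneous Hamiltonian isotopy $(\varphi_r)$ of $T^*M$ minus the zero section has a unique kernel $\cK$ which starts at $\bK_\Delta$ and whose nonzero microsupport is the Lagrangian movie of the graphs~\cite[Thm.~3.7, Prop.~3.2]{GKS}. It is simple, and each $\cK_r$ is an autoequivalence of $\Sh(A\times M)$ which commutes with restriction in $A$. On the part of the microsupport with nonzero $M$-component, $\cK_r$ acts by $\mathrm{id}\times\varphi_r$. It preserves the property that all nonzero covectors of the microsupport lie in this part. Replacing $M$ by $M\times\bR_s$, this applies to the lift to $J^1M$ of a compactly supported Hamiltonian isotopy of $T^*M$~\cite[Prop.~A.6]{GKS}.
\end{enumerate}

\subsection{Microsheaf category}\label{sec:mush}

Let $(X,\lambda)$ be a Liouville manifold with Maslov data $\fp$. We write $\phi_\tau$ for the Liouville flow at time $\log\tau$, and put $\rho(z,t,\tau)=\phi_\tau^{-1}(z)$ for $\tau>0$. We recall the stack $\mush_\fp$ on $X\times T^*(\bR_t\times I)$ when $\fp$ comes from a stable polarization~\cite{She,NS}. The general case is recalled in \S\ref{sec:maslov}.

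Choose an embedding $(x_j)\colon X\to M=\bR^n$ and write $\lambda=\sum\xi_j\,dx_j$. Then $(x,\xi)$ is an exact symplectic embedding in $T^*M$. For large $n$, the polarization presents its normal bundle as $\nu\oplus\nu^*$. A small disk bundle $q\colon C\to X$ in $\nu$ embeds as a coisotropic submanifold of $T^*M$. Choose a function $h$ near $C$ such that
\[
\lambda':=\can+dh\quad\text{satisfies}\quad\lambda'|_C=q^*\lambda,
\]
and put $s'=s-h$. The contact form is then $ds'+\lambda'$. The stack $\mush_\fp$, which does not depend on the choices, is defined by
\begin{equation}\label{eq:def}
q^{-1}\mush_\fp=\left\{\begin{array}{c}\text{microsheaves on }J^1(M\times\bR_t\times I)\text{ supported in}\\ C\times T^*(\bR_t\times I)\times\{s'=0\}\end{array}\right\}.
\end{equation}
As in \cite{IK}, a direct sum of microsheaves means the microsheaf of a direct sum of local sheaf representatives.

The category $\mu^\bG(X;u<c)$ is obtained in three steps~\cite[\S3.2]{IK}. One takes the stable category generated by the sections of $\mush_\fp$ with Lagrangian support and their direct sums. One divides by the objects supported in $\{\tau\le0\}$ and passes to $\bG$-equivariant objects. Finally one keeps the \emph{weak doubling movies}. These vanish for $u\le0$, and their support in $\{u>0,\tau>0\}$ lies in $\{\upsilon=0\}\cup\{\upsilon=-\tau\}$.

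\subsection{Lagrangian branes and sheaf quantizations}

Let $i\colon L\looparrowright X$ be a proper Lagrangian immersion which is conic outside a Liouville domain $X_0$. This is the geometric hypothesis of Theorem~\ref{thm:intro}; we impose nothing on self-intersections. Put $\bG=\bG_L=i^*\lambda(H_1(L;\mathbb Z))$. On the associated $\bG$-cover $\wt L$, we have $i^*\lambda=df$ with $f(gp)=f(p)-g$. The \emph{horizontal sheet} and the \emph{tilted sheet} are the immersed conic Lagrangians
\begin{equation}\label{eq:sheets}
\bigl\{(\phi_\tau i(p),t,\tau,u,\upsilon)\bigr\},\qquad
(t,\upsilon)=(-f(p),0)\ \text{ and }\ (t,\upsilon)=(u-f(p),-\tau),
\end{equation}
where $p\in\wt L$, $\tau>0$ and $0<u<c$.

Microsheaves along the local branches of the horizontal sheet form a locally constant stack on $\wt L$. By translation in $t$, it descends to a stack $\mush_L$ on $L$. A brane $\bm L$ provides an identification $\mush_L\cong\Loc$ together with a local system. So it gives a section $\cF\in\mush_L(L)$, and this is all we use.

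\begin{theorem}\label{thm:main}
There is $c>0$ such that every $\cF\in\mush_L(L)$ admits a $\bG$-equivariant section $\cE$ of $\mush_\fp$ on $X\times T^*(\bR_t\times I)$ with the following properties.
\begin{enumerate}
\item[(a)] $\cE$ vanishes for $u\le0$. Its support in $\{u>0,\tau>0\}$ lies in the closure of the two sheets \eqref{eq:sheets}.
\item[(b)] There is an equivariant morphism $\iota\colon\cF\to\cE$ along the horizontal sheet, with the following local form. Let $z\in X$, and let $p_1,\dots,p_k\in\wt L$ be lifts of the points of $i^{-1}(z)$. For suitable neighborhoods $O\ni z$ and $U_j\ni p_j$,
\[
\cE\cong\bigoplus_{j=1}^k\bigoplus_{g\in\bG}T_g(\cF|_{U_j})
\quad\text{along }\rho^{-1}(O)\times\{u>0,\upsilon=0\},
\]
equivariantly, and $\iota$ is given by the inclusions of the summands.
\item[(c)] If the core of $X$ is isotropic, $\cE$ is a finite iterated extension of direct sums of microsheaves with Lagrangian support.
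\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:intro}. By (a) and (c), $\cE$ is an object of $\mu^\bG(X;u<c)$ with non-conic microsupport in $i(L)$. Such an object is by definition a sheaf quantization of $\bm L$ if its microlocalization along the horizontal sheet is $\cF$~\cite[\S\S6.1, 6.2]{IK}. Microlocalization is local, and it extracts from a sum of $\bG$-translates the summand on the given leaf. By (b), it therefore turns $\iota$ into an isomorphism.

\section{Wave packets}\label{sec:packets}

In this section, we quantize a Lagrangian immersion in a cotangent bundle. For later use we allow it to be non-compact, and we control the result only over an open set $\Omega$.

\subsection{Setting}

Let $Q$ be a Riemannian manifold of dimension $n=\dim M$. Let $w$ be a symplectic immersion into $T^*M$ of a fiberwise star-shaped neighborhood of the zero section of $T^*Q$. Let $\wt Q\to Q$ be a $\bG$-cover over which $w^*\can-\can=d\wt f$, with $\wt f\circ g=\wt f-g$. Then
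\[
\wt w(\zeta,s)=(w(\zeta),\,s-\wt f(\zeta))
\]
is a strict contact immersion from an open subset of $J^1\wt Q$ to $J^1M$, and $\wt w\circ g=T_g\circ\wt w$.

Fix $\epsilon>0$ and put $c=\epsilon^2$. For $S\subset Q$, put
\[
N(S)=\{(x,\xi)\in T^*Q\mid d(x,S)\le2\epsilon,\ |\xi|\le2\epsilon\}.
\]
Let $P\subset Q$ and $\Omega\subset T^*M$ be open, and let $\wt P\subset\wt Q$ be the preimage of $P$. We assume the following.
\begin{enumerate}
\item[(A1)] For $p\in P$, all balls in $B(p,20\epsilon)$ are relatively compact and strongly convex. In the cotangent chart given by normal coordinates at $p$, the map $w$ embeds a closed round ball whose interior contains $N(B(p,10\epsilon))$.
\item[(A2)] The map $w\colon N(P)\cap w^{-1}(\Omega)\to\Omega$ is proper, and $B(x,5\epsilon)\subset P$ for each $(x,\xi)$ in its source.
\end{enumerate}
If $Q$ is closed, both hold for small $\epsilon$ with $P=Q$ and $\Omega=T^*M$.

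\subsection{The stack of packets}

Put
\[
Z=\{(p,x,s,u)\in\wt P\times\wt Q\times\bR_s\times I\mid 0\le s<u-d(p,x)^2\}.
\]
Near $\overline Z$ we may replace the coordinates $(s,u)$ by $a=s$ and $b=u-s-d(p,x)^2$. Then $Z$ is the quadrant $\{a\ge0,\ b>0\}$, and $\MS(\bK_Z)$ consists of the covectors
\begin{equation}\label{eq:quadrant}
\alpha\,da+\beta\,db\ \text{ over }\overline Z,\qquad \alpha\ge0\ge\beta,\quad a\alpha=b\beta=0.
\end{equation}
The nonzero ones have $\sigma=\alpha-\beta>0$. At $\sigma=1$, their $T^*\wt Q$-component $(x,\xi)$ satisfies
\begin{equation}\label{eq:small}
d(p,x)<\epsilon,\qquad|\xi|\le2d(p,x)<2\epsilon.
\end{equation}
So we can apply $\wt w$ to the $J^1\wt Q$-component of $\ms(\bK_Z)$. We obtain a closed $\bG$-invariant subset $\Sigma\subset T^*\wt P\times J^1M\times T^*I$.

\begin{definition}
For open $U\subset\wt P$, let $\cP(U)$ be the category of sheaves on $U\times M\times\bR_s\times I$ which vanish for $u<0$ and whose nonzero microsupport lies in $\bR_{>0}\Sigma$.
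\end{definition}

The conditions are local in $U$, so $\cP$ is a $\bG$-equivariant stack on $\wt P$.

\begin{lemma}\label{lem:stack}
Let $p\in\wt P$. Regard the normal coordinate chart at $p$ as an open subset of $M$, by means of any chart of $M$ at the base point of $w(p)$. There is an equivalence $\cK_p$ as in \textup{(S4)} whose contact transformation agrees with $\wt w$ near $N(B(p,10\epsilon))\times\bR_s$. For open $U\subset B(p,10\epsilon)\cap\wt P$, the functor
\[
\Loc(U)\to\cP(U),\qquad V\mapsto\cK_p(V\otimes\bK_Z)
\]
is an equivalence. In particular, $\cP$ is locally constant.
\end{lemma}

\begin{proof}
Any two symplectic embeddings of a closed ball in a connected $T^*M$ are isotopic. Indeed, the isotopy $\zeta\mapsto r^{-2}\cdot w(r\zeta)$, where the dot is fiber dilation, brings an embedding $w$ over a chart of $M$. There the Alexander trick applies. An isotopy of embeddings of a ball extends to a compactly supported Hamiltonian isotopy. Hence, on the ball of (A1), $w$ is the restriction of a Hamiltonian diffeomorphism. Its contact lift differs from $\wt w$ by a translation in $s$. This gives $\cK_p$.

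By (S4), $\cK_p^{-1}$ identifies $\cP(U)$ with the category of sheaves $W_0$ which vanish for $u<0$ and whose nonzero microsupport lies in \eqref{eq:quadrant}. Such a $W_0$ is locally constant off $\overline Z$. By decreasing $u$, a point outside $\overline Z$ reaches $\{u<0\}$ without meeting $\overline Z$. So $W_0$ vanishes off $\overline Z$.

By \eqref{eq:quadrant}, $W_0$ is locally constant on the strata defined by the signs of $a$ and $b$~\cite[Prop.~8.4.1]{KS}. The inequalities $\alpha\ge0$ and $\beta\le0$ imply that the generization maps from $a=0$ to $a>0$, and from $b=0$ to $b<0$, are isomorphisms. Thus $W_0$ is the extension by zero of a locally constant sheaf on $Z|_U$. Extension by zero is fully faithful, and $Z|_U\to U$ is a fiber bundle with contractible fibers. The claim follows.
\end{proof}

\subsection{Superposition of packets}

Let $W$ be a section of $\cP$. For an open subset $U$ of its domain, we set
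\[
F_U=\pi_!(W|_U)\in\Sh(M\times\bR_s\times I),
\]
where $\pi$ forgets $p$. This sheaf vanishes for $u\le0$, and an inclusion $U'\subset U$ gives a morphism $F_{U'}\to F_U$.

Let $z\in\Omega$. By (A2), $N(P)\cap w^{-1}(z)$ is a finite set of points $(x_j,\xi_j)$. By (A1), their base points are more than $10\epsilon$ apart. Let $\cB(z)$ be the set of all lifts to $\wt P$ of the balls $B(x_j,3\epsilon)$. These are disjoint. We write $(x_B,\xi_B)$ for the lift of $(x_j,\xi_j)$ at the center of $B\in\cB(z)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(1)] The morphism $\bigoplus_{B\in\cB(z)}F_{U\cap B}\to F_U$ is an isomorphism near $z$.
\item[(2)] Let $W$ be defined on $B\in\cB(z)$, where it corresponds to $V\in\Loc(B)=\Mod(\bK)$. Assume that $U\cap B(x,r)$ is empty or contractible for $x$ near $x_B$ and $r<\epsilon$. Then $F_{U\cap B}\cong\cK_{x_B}(V\otimes F^0)$, where
\[
F^0\cong\bK_{\{0\le s<u-d(x,U)^2\}}[-n]\quad\text{for $x$ near $x_B$.}
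\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cone is the integral of $W$ over $U\setminus\bigcup B$. Let $S$ be the image of this set in $Q$. By \eqref{eq:small} and (S1), $\ms$ of the cone lies over the closure of $w(N(S))$. By (A2), $w(N(S))\cap\Omega$ is closed in $\Omega$. It does not contain $z$, because $d(x_j,S)\ge3\epsilon$.

(2) The kernel $\cK_{x_B}$ does not involve $p$, so it commutes with $\pi_!$. We can thus take $F^0=\pi_!\bK_{Z|_{U\cap B}}$. The set $Z$ is open in $\{s\ge0\}$. For $0\le s<u$ and $x$ near $x_B$, the fiber of $Z|_{U\cap B}$ over $(x,s,u)$ is $U\cap B(x,\sqrt{u-s})$. It is a contractible $n$-manifold if $d(x,U)^2<u-s$, and is empty otherwise. So integration along the fibers gives the isomorphism.
\end{proof}

Taking $U=B$ in (2), we see that near $z$ the sheaf $F_B$ is the transform by $\wt w$ of $V\otimes\bK_{\{0\le s<u\}}[-n]$ near $(x_B,\xi_B)$. Hence:
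\begin{equation}\label{eq:FB}
\parbox{0.85\textwidth}{If $\xi_B\ne0$, then $\ms(F_B)$ is empty near $z$. If $\xi_B=0$, then near $z$ it lies over $w(B)$, and for $u>0$ it lies in the two Legendrians $(s,\upsilon)=(-\wt f,0)$ and $(s,\upsilon)=(u-\wt f,-1)$. Along these, $F_B$ is the tensor product of $V$ with a simple sheaf.}
\end{equation}

\subsection{From microsheaves to packets}

Put $Q_\Omega=\{x\in P\mid w(x)\in\Omega\}$. Let $\mush_Q$ be the stack on $Q_\Omega$ of microsheaves along the horizontal sheet $\{(w(x),\,s=-\wt f(x),\,u>0,\,\upsilon=0)\}$. We also regard $\cP$ as a stack on $P$, by descent.

\begin{proposition}\label{prop:packets}
There is an equivalence $m\colon\cP|_{Q_\Omega}\to\mush_Q$. For $W\in\cP(\wt P)^\bG$, the equivariant sheaf $F=F_{\wt P}$ receives an equivariant morphism $\iota\colon m(W)\to F$ along the horizontal sheet. Near each $z\in\Omega$ we have
\begin{equation}\label{eq:sum}
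F\cong\bigoplus_{B\in\cB(z),\ \xi_B=0}F_B.
\end{equation}
Here $F_B$ represents $m(W)$ near $x_B$, and $\iota$ is given by the inclusions of the summands.
\end{proposition}

\begin{proof}
Let $U$ be an open subset of diameter less than $\epsilon$ in the cover of $Q_\Omega$, and let $U^+$ be its $3\epsilon$-neighborhood. Let $W\in\cP(U^+)$ and $x\in U$. The only ball of $\cB(w(x))$ which meets $U^+$ is $B(x,3\epsilon)$, and it is contained in $U^+$. By Lemma~\ref{lem:local}(1), $F_{B(x,3\epsilon)}\to F_{U^+}$ is an isomorphism near $w(x)$. So, by \eqref{eq:FB}, $F_{U^+}$ defines an object of $\mush_Q(U)$. For the same reason, if $U_1\subset U$, the natural morphism $F_{U_1^+}\to F_{U^+}$ is an isomorphism in $\mush_Q(U_1)$.

We have thus defined an equivariant morphism from the prestack $U\mapsto\cP(U^+)$ to $\mush_Q$. If $U$ is a small ball, so is $U^+$, and $\cP(U^+)\to\cP(U)$ is an equivalence by Lemma~\ref{lem:stack}. So the associated stack is $\cP$, and we obtain $m$. On stalks, $m$ is the tensor product with a simple sheaf, by \eqref{eq:FB}. It is an equivalence by (S3).

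For a global $W$, the morphisms $F_{U^+}\to F$ are natural in $U$ and define $\iota$. The formula \eqref{eq:sum} follows from Lemma~\ref{lem:local}(1) and \eqref{eq:FB}.
\end{proof}

\begin{example}
Let $L\looparrowright T^*M$ be a closed Lagrangian immersion. Take $Q=P=L$, $\Omega=T^*M$ and $t=s$, and let $w$ be a Weinstein neighborhood. For any brane $\cF$, the sheaf $\pi_!\,m^{-1}(\cF)$ is then a sheaf quantization in $\mu^{\bG_L}(T^*M;u<\epsilon^2)$. Whether $\bG_L$ is dense has played no role.
\end{example}

\section{Conification}\label{sec:con}

In this section, we turn sheaves on $M\times\bR_s\times I$ into microsheaves of the form \eqref{eq:def}.

\subsection{An invariant neighborhood}

We recall a property of coupling forms. Let $Y\to X$ be a bundle with fiber $Y_0$, compact structure group and a connection. The connection extends vertical covectors to covectors, so the vertical cotangent bundle $T^*_vY$ has a tautological form $\theta$. The form $\wh\lambda=\lambda+\theta$ is a Liouville form near $Y$. Along $Y$, its Liouville field $\wh v$ is the horizontal lift of that of $X$. An invariant function $H$ on $T^*Y_0$ defines a function on $T^*_vY$ whose Hamiltonian field $v_H$ is vertical. If $H$ is homogeneous of degree $k$, it follows that
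\begin{equation}\label{eq:coupling}
\wh v(H)=\wh\lambda(v_H)=kH.
\end{equation}

\begin{lemma}\label{lem:model}
The data of \S\ref{sec:mush} can be chosen as follows.
\begin{enumerate}
\item[(1)] The function $h$ is compactly supported on $T^*M$. So $\lambda'$ has a complete Liouville flow $\Phi_\tau$, with $\Phi_\tau^*\lambda'=\tau\lambda'$.
\item[(2)] There is a relatively compact open set $D$ such that $\Phi_\tau(D)$ increases with $\tau$. The submanifold $C$ is closed in $\bigcup_\tau\Phi_\tau(D)$ and invariant, $q\Phi_\tau=\phi_\tau q$, and $C\cap\overline D=q^{-1}(X_0)$.
\item[(3)] The fiber norm of $C$ extends to an invariant continuous function $|y|\colon\bigcup_\tau\Phi_\tau(D)\to[0,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $T^*_v\nu$, with fiber coordinates $(y,\eta)$. Let $D$ be the subset over $\operatorname{Int}X_0$ where $|y|,|\eta|<\delta$. For small $\delta$, the symplectic neighborhood theorem embeds a neighborhood of $\overline D$ in $T^*M$. The form $\wh\lambda-\can$ is closed there and vanishes on $X$. So it equals $dh$ near $\overline D$ for a compactly supported $h$.

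By \eqref{eq:coupling}, the flow preserves $|y|$ and multiplies $|\eta|$ by $\tau$. For small $\delta$, it points outward over $\partial X_0$. So the backward flow preserves $D$. We now extend $C\cap D=\{\eta=0\}$, its zero section, $q$ and $|y|$ by the flow, and rescale $|y|$.
\end{proof}

\subsection{Integration along the Liouville flow}

The maps $(z,s')\mapsto(\Phi_\tau z,\tau s')$ form a contact flow on $J^1M$. Its homogeneous Hamiltonian $\sigma(s-h(x,\xi/\sigma))$ equals $\sigma s$ near the nonzero covectors with $\sigma=0$. So (S4) gives a kernel $\cK$, parametrized by $\tau>0$. For $F\in\Sh(M\times\bR_s\times I)$, we set
\[
\Con(F)=\varpi_!\,\kappa^{-1}(\cK\circ F)\in\Sh(M\times\bR_s\times\bR_t\times I),
\]
where $\kappa(x,s,t,u,\tau)=(x,s+\tau t,u,\tau)$ and $\varpi$ forgets $\tau$. On $\{s'=0,\tau>0\}$, define
\[
\chi(z,t,\tau,u,\upsilon)=(\Phi_\tau^{-1}z,\ s'=t,\ u,\ \upsilon/\tau)\in J^1(M\times I).
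\]

\begin{lemma}\label{lem:con}
\begin{enumerate}
\item[(1)] $\Con$ preserves colimits and vanishing for $u\le0$. It takes translations in $s$ to translations in $t$.
\item[(2)] We have $\ms(\Con F)\subset\{s'=0,\tau\ge0\}$. Its part in $\{\tau>0\}$ lies in $\chi^{-1}(\ms F)$. At a point with $\tau=0$, the component $(z,\upsilon)$ is a limit of $(\Phi_{\tau_k}z_k,\tau_k\upsilon_k)$, where $\tau_k\to0$ and $(z_k,\upsilon_k)$ are components of points of $\ms(F)$.
\item[(3)] For a smooth Legendrian $\Lambda$, $\Con$ induces an equivalence $\chi^{-1}\mush_\Lambda\to\mush_{\chi^{-1}\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By its uniqueness, $\cK$ takes translation by $g$ in $s$ to translation by $\tau g$. Then $\kappa^{-1}$ takes the latter to translation by $g$ in $t$. The rest is clear.

(2) A point $(z,s'=a,u,\upsilon)$ of $\ms(F)$ gives the points $(\Phi_\tau z,s'=\tau a,u,\tau\upsilon)$ of $\ms(\cK\circ F)$, with $d\tau$-component $-a$. After $\kappa^{-1}$, these become the points
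\[
\bigl(\Phi_\tau z,\ s'=\tau(a-t),\ u,\ \tau\upsilon\bigr)\quad\text{with the further components }\ \tau\,dt+(t-a)\,d\tau .
\]
So the parameter $\tau$ is the covector dual to $t$, and the $d\log\tau$-component is $-s'$. Now apply (S2) to the variable $\log\tau$.

(3) By (2), $\Con$ induces a morphism of stacks. By (S3), it suffices to see that it preserves simplicity. Both $\cK\circ(-)$ and $\kappa^{-1}$ do. Near a covector with $dt$-component $\tau_0>0$, (S1) allows us to restrict $\tau$ to a compact interval around $\tau_0$, which makes $\varpi$ proper. The only stationary point is at $\tau=\tau_0$. It is transverse, because $\partial_t(t-a)=1$.
\end{proof}

\section{Existence of low-energy sheaf quantizations}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. In the first two subsections we use only \eqref{eq:def} and the properties in Lemma~\ref{lem:model}. We allow $C$ to be a disk bundle over a bundle $Y\to X$ with closed fibers. In the polarized case, $Y=X$.

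\subsection{The choice of \texorpdfstring{$c$}{c}}

The manifold $Q=L\times_XC$ is an immersed Lagrangian in $T^*M$, with a projection $q\colon Q\to L$. Put
\[
P=Q\cap\{|y|<2\},\qquad\Omega=\{|y|<1\}\subset T^*M.
\]
Then $Q_\Omega=Q\cap\{|y|<1\}$. Choose metrics for which $q\colon Q\to L$ is a Riemannian submersion, and which the flow multiplies by $\tau$ on the conic ends. On the ends, the flow acts on $T^*L$ and $T^*Q$ by the cotangent lift followed by fiber dilation by $\tau$. This multiplies both $d$ and $|\xi|$ by $\sqrt\tau$.

Let $w_0$ be a Weinstein neighborhood of $L\looparrowright X$. The horizontal covectors $Q\times_LT^*L$ form a coisotropic submanifold of $T^*Q$ with reduction $T^*L$. Near the zero section, parallel transport identifies it with $w_0^*C$. The coisotropic neighborhood theorem~\cite{Got} extends the resulting map to $C$ to a Weinstein neighborhood $w$ of $Q\looparrowright T^*M$. Thus
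\begin{equation}\label{eq:adapted}
w\ \text{maps horizontal covectors into $C$, and it covers $w_0$ on them.}
\end{equation}
Both neighborhoods are constructed by an exponential map followed by Moser's argument. We take the auxiliary metrics and connection to be homogeneous on the ends, so that $w_0$ and $w$ commute with the flow there. We put $\wt Q=\wt L\times_LQ$ and normalize $\wt f=f\circ q-h$ on the zero section. The horizontal sheet of $Q$ then lies at $s'=-f\circ q$.

\begin{lemma}\label{lem:eps}
For small $\epsilon$, conditions \textup{(A1)} and \textup{(A2)} hold, as well as the following.
\begin{enumerate}
\item[\textup{(A3)}] Each ball $B\subset L$ of radius at most $10\epsilon$ is strongly convex, $i$ is injective on $B$, and $w$ is injective on $N(P\cap q^{-1}B)$.
\item[\textup{(A4)}] For $x\in P$ and $r\le\epsilon$, the map $q\colon B(x,r)\to B(q(x),r)$ is surjective with contractible fibers.
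\end{enumerate}
\end{lemma}

\begin{proof}
We first leave properness aside. Over a compact subset of $L$, the closure of $P$ is compact, and the conditions hold there for all small $\epsilon$. For (A2), this is the uniform continuity of $|y|\circ w$. For (A3), note that the local diffeomorphism $w$ is injective on each fiber of $q$. For (A4), note that $d(x,-)^2$ is strictly convex along the fibers near $x$.

On an end, a condition at $\Phi_\tau(p)$ for $\epsilon$ is the same condition at $p$ for $\epsilon/\sqrt\tau$. So the conditions hold everywhere.

Finally, the closed set $N(P)$ lies in the union of a compact set and the forward orbit of a compact set $K$ with $w(K)\cap D=\emptyset$. A compact subset of $\Omega$ lies in some $\Phi_{\tau_0}(D)$, and this misses $\Phi_\tau w(K)$ for $\tau\ge\tau_0$. This proves properness.
\end{proof}

We fix such an $\epsilon$ and put $c=\epsilon^2$.

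\subsection{Construction of the quantization}

\begin{proposition}\label{prop:ambient}
Let $\wh\cF$ be a section of $q^{-1}\mush_L$ on $Q_\Omega$. There is an equivariant sheaf $E$ on $M\times\bR_s\times\bR_t\times I$ which defines a section of $q^{-1}\mush_\fp$ over $C\cap\Omega$. This section satisfies the pull-backs by $q$ of \textup{(a)--(c)}, with $\wh\cF$ in place of $\cF$. The decomposition in \textup{(b)} holds near the whole fiber $q^{-1}(z)\cap\Omega$.
\end{proposition}

\begin{proof}
The preimage under $\chi$ of the horizontal sheet of $Q$ is the preimage under $q$ of the horizontal sheet of $L$. By Proposition~\ref{prop:packets} and Lemma~\ref{lem:con}(3), $\wh\cF$ therefore corresponds to a section of $\cP$ on $Q_\Omega$. The stack $\cP$ is locally constant and $Q_\Omega\subset P$ is a homotopy equivalence. So this section extends to $W\in\cP(\wt P)^\bG$. We set
\[
F=\pi_!W,\qquad E=\Con(F).
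\]

\emph{Support and (a).} By \eqref{eq:FB} and \eqref{eq:sum}, the part of $\ms(F)$ over $\Omega$ lies over $C$. The set $\Omega$ is open and invariant, and $C\cap\Omega$ is closed in it and invariant. By Lemma~\ref{lem:con}(2), the part of $\ms(E)$ over $\Omega$ also lies over $C$, and has $s'=0$. So $E$ defines a section of \eqref{eq:def}. Property (a) follows from the same statements.

For open $U\subset\wt L$, we now write $\wh U=\wt P\cap q^{-1}(U)$.

\emph{Property (b).} Near each point of the fiber, this is the image of Proposition~\ref{prop:packets} under $\Con$. To treat the whole fiber, put $U_j=B(p_j,5\epsilon)$. The sets $gU_j$ are disjoint by (A3). Let $\wh z\in q^{-1}(z)\cap\Omega$ and $B\in\cB(\wh z)$. If $\xi_B=0$, then $q(x_B)$ is one of the points $gp_j$, and $B\subset g\wh U_j$. If $\xi_B\ne0$, then $B$ meets no $g\wh U_j$. Otherwise $(x_B,\xi_B)$ and the point $(p_j,\wh z)$ of the zero section would contradict the injectivity in (A3). By Lemma~\ref{lem:local}(1) and \eqref{eq:sum}, the morphism
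\[
\bigoplus_{j,g}T_gF_{\wh U_j}\to F
\]
is an isomorphism near every such $\wh z$. For small $U$ near $q^{-1}(p_j)$, the morphisms $F_{U^+}\to F$ factor through $F_{\wh U_j}$ and identify it with $m(W)$. It remains to apply $\Con$.

\emph{Property (c).} The metric of $L$ is conic at infinity, so $L$ has a cover of bounded multiplicity by balls of radius at most $\epsilon$. We take their boundaries transverse and lift the cover to $\wt L$. The \v Cech resolution of $\bK_{\wt L}$ has finite length. It presents $E$ as a finite iterated extension of direct sums of shifts of the sheaves $\Con(F_{\wh U})$, where $U$ runs over finite intersections of the balls.

Such a $U$ is convex. By (A4), $\wh U$ satisfies the hypothesis of Lemma~\ref{lem:local}(2), and we may replace $d(x,\wh U)$ by $d(q(x),U)$ in its conclusion. The function $d(-,U)^2$ is $C^1$ and piecewise smooth near $\overline U$. So
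\[
\Lambda_U=\ms\bigl(\bK_{\{0\le s<u-d(-,U)^2\}}\bigr)\subset J^1(\wt L\times I)
\]
is a piecewise smooth Legendrian. It lies over a compact subset of $T^*\wt L$ and has $|\upsilon|\le1$. By Lemma~\ref{lem:local} and \eqref{eq:adapted}, the part of $\ms(F_{\wh U})$ over $\Omega$ lies in $q^{-1}(\wt w_0\Lambda_U)$, where $\wt w_0$ is the contact lift of $w_0$. By Lemma~\ref{lem:con}(2), $\Con(F_{\wh U})$ defines a section of \eqref{eq:def}. Its support lies over the union of the cone on $\wt w_0\Lambda_U$ and $\operatorname{Core}(X)\times\{\tau=\upsilon=0\}$. This set is Lagrangian if the core is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the polarized case]
Take $\wh\cF=q^{-1}\cF$, and let $\cE$ be the restriction of the microsheaf of $E$ to the zero section $X\subset C$.
\end{proof}

\subsection{General Maslov data}\label{sec:maslov}

We first recall $\mush_\fp$ in general; see \cite[\S11]{NS} and \cite[Thm.~4.22, Def.~4.24]{CKNS}. Let $Y\to X$ be the Lagrangian Grassmannian bundle. By \eqref{eq:coupling}, a small codisk bundle in $T^*_vY|_{X_0}$ is a Liouville domain with corners. Its completion $X'$ contains $Y$ as an invariant coisotropic submanifold, and has a tautological polarization. The associated Maslov data differ from the pull-back of $\fp$ by a twist $\gamma\colon X'\to B\operatorname{Pic}(\Mod(\bK))$.

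The stack $\mush_\fp$ is defined by descent. Its pull-back to $Y\times T^*(\bR_t\times I)$ is the stack of $\gamma$-twisted microsheaves on $X'\times T^*(\bR_t\times I)$ supported on that subset. The descent data are given by kernels in the variables of $X'\times\bR_s$. They therefore commute with $T_g$ and with direct sums of representatives.

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Apply \S\ref{sec:mush} and Lemma~\ref{lem:model} to $X'$, taking for $M$ a tubular neighborhood of $X'$ in $\bR^n$. Then $\gamma$ extends to $M$. Let $C$ be the part of the resulting disk bundle which lies over $Y$, and let $q\colon C\to X$ be the projection. The properties in Lemma~\ref{lem:model} hold for $C$. So does \eqref{eq:def}, provided that all sheaves on $M$ are $\gamma$-twisted.

Twisting does not affect (S1)--(S3), which are local on $M$. Nor does it affect (S4) for our isotopies. Their kernels are composites of short-time kernels supported near the diagonal of $M\times M$, where the two pull-backs of $\gamma$ agree. So Proposition~\ref{prop:ambient} holds.

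It remains to descend from $Y$ to $X$. Locally on $X$, a section on $Y$ of a pulled-back stack is a diagram indexed by the homotopy type of the fiber. The fiber is a finite complex, so this diagram has a colimit in any stable category. These colimits define a left adjoint $q_\#$ of pull-back, which commutes with all exact morphisms of stacks.

Let $e\colon L\to L\times_XY\subset Q_\Omega$ be the section given by the tangent spaces of $L$. On twisted local systems, $e^{-1}$ has a left adjoint $e_\#$, the left Kan extension. We have $q_\#e_\#=\mathrm{id}$, since $qe=\mathrm{id}$. Proposition~\ref{prop:ambient} has no finiteness hypothesis, so we can apply it to $\wh\cF=e_\#\cF$. Let $\cE$ be $q_\#$ of the microsheaf of $E$ along $Y$. Applying $q_\#$ to the support estimate, to $\iota$ with its local form, and to the iterated extension gives (a), (b) and (c) for $\cE$ and $q_\#\wh\cF=\cF$.
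\end{proof}

\end{document}
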